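\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The volume of K\"ahler-Einstein Fano manifolds]
{The volume of K\"ahler-Einstein Fano manifolds and the second variation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an $n$-dimensional K\"ahler-Einstein Fano
manifold has degree at most $(n+1)^n$. This bound was obtained by Berman
and Berndtsson in the presence of a $\C^*$-action with finitely many fixed
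points, and by Fujita in general. The determinant of $N$ sections,
evaluated at $N$ points, vanishes to high order when the points come
together, and Synge's second variation formula limits that order. The proof
needs no pluripotential theory, stability notions, jet bundles or vanishing
theorems for tensors. Beyond elementary K\"ahler geometry it uses only the
leading term of the Riemann-Roch formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Complex geometry}

Consider a compact connected complex manifold $X$ of dimension $n$ whose
anti-canonical bundle $-K_X$ is ample, that is, a \emph{Fano} manifold. Its
\emph{degree} is the number $c_1(X)^n$, which equals $(n+1)^n$ for $\PP^n$.
From dimension four on there are Fano manifolds of larger degree (see the
references in \cite{fu}). Berman and Berndtsson \cite[Theorem 1.1]{b-b}
proved that this cannot happen if $X$ carries both a K\"ahler-Einstein
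metric and a holomorphic $\C^*$-action with finitely many fixed points.
Their argument rests on Moser-Trudinger inequalities and the positivity of
direct image bundles. Fujita \cite{fu} then removed the group action, using
Berman's theorem \cite{be1} on the stability of K\"ahler-Einstein Fano
manifolds. Our purpose is to give an elementary proof of the result in this
stronger form.

\begin{thm}\label{thm:main}
Every $n$-dimensional Fano manifold $X$ with a K\"ahler-Einstein metric
satisfies
\[
c_1(X)^n\leq(n+1)^n .
\]
\end{thm}

The theorem follows by applying the next estimate to high powers of $-K_X$.
Equality holds in it for $\mathcal{O}(d)\to\PP^n$.

\begin{thm}\label{thm:sections}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$,
and let $L\to X$ be a Hermitian holomorphic line bundle with curvature form
$\Theta$. Assume that, for a constant $\kappa\geq0$,
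\begin{equation}\label{eq:hyp}
\Ric\omega\geq\omega,\qquad \Theta\leq\kappa\omega .
\end{equation}
Then, for any integer $d\geq(n+1)\kappa$,
\[
\dim H^0(X,L)\leq\binom{n+d}{n}.
\]
\end{thm}

Estimates of this kind are known. For $L=-kK_X$ the sharp bound was
conjectured by Zhang and proved by Lyu and Zhang \cite{l-z}, who only assume
that the tangent bundle is slope semistable; Ran \cite{ra} had earlier
obtained $c_1(X)^n\leq(2n)^n$ from semistability. Datar and Seshadri
\cite{d-s} give an asymptotically sharp bound under a curvature condition
that also covers positive holomorphic sectional curvature. Both \cite{l-z}
and \cite{d-s} attribute key arguments to ChatGPT. These two papers contain
the simplest earlier proofs of Theorem \ref{thm:main} that we know of, and
we compare them with ours below.

\subsection{Vanishing along the diagonal of $X^N$}

Write $L^{\boxtimes N}$ for the tensor product of the pull-backs of $L$
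under the $N$ projections $X^N\to X$. A holomorphic section of this line
bundle \emph{vanishes to order at least $M$ along the diagonal} if, in local
coordinates and trivializations, all its derivatives of order less than $M$
are zero at every point $(p,\dots,p)$. Curvature enters our proof only
through the following statement.

\begin{thm}\label{thm:diagonal}
Let $X$ and $L$ be as in Theorem \ref{thm:sections} and let $N\geq2$. If a
non-zero holomorphic section $S$ of $L^{\boxtimes N}$ vanishes to order at
least $M$ along the diagonal, then
\[
M\leq n\kappa N .
\]
\end{thm}

To prove it we maximize the quotient of $\|S\|^2$ by a power of
$\sum_j\dist(x_1,x_j)^2$, and then move all $N$ points in parallel. On
average over the directions of motion, positive Ricci curvature brings the
points closer together, and the second derivative test gives the bound.
Theorem \ref{thm:sections} is obtained by taking $S=\det(s_i(x_j))$ for
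independent sections $s_1,\dots,s_N$ of $L$.

\subsubsection*{Comparison with earlier proofs}

Playing a count of Taylor coefficients against an upper bound for the
average order of vanishing is the plan of \cite{fu}, \cite{l-z} and
\cite{d-s}, and we keep it. The work in those papers lies in the upper
bound, and this is the part we replace. In \cite{l-z} the trivial bundle
with fiber $H^0(X,L)$ is filtered by coherent subsheaves, whose slopes are
estimated using the semistability of the tangent bundle and of its symmetric
powers. In \cite{d-s} the jets of the sections are wedged together in
$\bigwedge^NJ^rL$. That bundle is filtered, its graded pieces are
identified, and the leading term of the wedge is embedded in a twisted
tensor power of the cotangent bundle, for which a vanishing theorem is
proved by Bochner's formula. These constructions are used there even when
the metric is K\"ahler-Einstein. By keeping the $N$ points apart we avoid
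all of them: the only section is an ordinary determinant, it takes values in
a line bundle, and the maximum principle is applied to an explicit function
on $X^N$. The wedge of jets in \cite{d-s} may be regarded as the
infinitesimal version of this determinant.

The tools are borrowed. The section $\det(s_i(x_j))$ is the Slater
determinant of Berman's probabilistic approach to K\"ahler-Einstein metrics
\cite{be2}, and its singularities along the diagonal were related to
K-stability by Fujita \cite{fu2}. Varying a geodesic by a parallel field
goes back to Synge \cite{sy}, and pairing such a field $w$ with $Jw$ on a
K\"ahler manifold to Frankel \cite{fr}. Maximum principles for functions of
several points are surveyed in \cite{an}.

\subsection{Organization}

Section \ref{sec:volume} fixes conventions, reduces Theorems \ref{thm:main}
and \ref{thm:sections} to Theorem \ref{thm:diagonal}, and proves the latter.
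It ends with the corresponding bound for Fano manifolds that need not be
K\"ahler-Einstein. Section \ref{sec:equality}, which is not needed for
Theorem \ref{thm:main}, treats the case of equality. The results of
\cite{b-b} on singular toric varieties and mean field equations are not
considered here.

\section{The degree of K\"ahler-Einstein Fano manifolds}\label{sec:volume}

\subsection{Preliminaries}

\subsubsection{K\"ahler metrics and line bundles}

The curvature form of a Hermitian holomorphic line bundle is
$\Theta=-i\partial\bar\partial\log\|s\|^2$, where $s$ is any local
holomorphic section without zeros. A K\"ahler form $\omega$ defines the
Riemannian metric $g=\omega(\cdot,J\cdot)$ and a Hermitian metric on $-K_X$,
whose curvature form is $\Ric\omega$. The inequality $\Ric\omega\geq\omega$
means that the Ricci tensor of $g$ satisfies $\Ric(v,v)\geq|v|^2$ for all
real tangent vectors $v$.

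For a smooth real function $u$ on a K\"ahler manifold we have
$2i\partial\bar\partial u=-d(du\circ J)$. Since $J$ is parallel, this gives,
for every real tangent vector $W$,
\begin{equation}\label{eq:levi}
\Hess u(W,W)+\Hess u(JW,JW)=2\,(i\partial\bar\partial u)(W,JW).
\end{equation}

\subsubsection{Parallel variations}

We recall Synge's formula with its proof. The sign of the curvature tensor
is such that $\langle R(w,v)v,w\rangle$ is the sectional curvature when
$v,w$ are orthonormal.

\begin{lem}\label{lem:synge}
Let $w(t)$ be a parallel vector field along a geodesic $\gamma(t)$, and set
$\Gamma(\epsilon,t)=\exp_{\gamma(t)}(\epsilon w(t))$. Then
\[
\frac{\partial^2}{\partial\epsilon^2}\Big|_{\epsilon=0}|\partial_t\Gamma|^2
=-2\langle R(w,\dot\gamma)\dot\gamma,w\rangle .
\]
\end{lem}

\begin{proof}
For fixed $t$, the field $Y=\partial_t\Gamma$ is a Jacobi field along the
geodesic $\epsilon\mapsto\Gamma(\epsilon,t)$. At $\epsilon=0$ we have
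$Y=\dot\gamma$ and $Y'=\nabla_tw=0$, while $Y''=-R(\dot\gamma,w)w$ by the
Jacobi equation. Now use $(|Y|^2)''=2|Y'|^2+2\langle Y'',Y\rangle$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:sections}}

We first deduce both results from Theorem \ref{thm:diagonal}.

\begin{proof}[Proof of Theorem \ref{thm:sections}]
There are $N_0=\binom{n+d}{n}$ multi-indices $\alpha\in\N^n$ with
$|\alpha|\leq d$, and the mean of $|\alpha|$ over them is $nd/(n+1)$.
Indeed, if we append the entry $d-|\alpha|$, then the $n+1$ entries play
symmetric roles and add up to $d$, so each has mean $d/(n+1)$. Put
$N=N_0+1$. The total degree of $N$ \emph{distinct} multi-indices is smallest
when we take these $N_0$ and one more of degree $d+1$. Hence it is always at
least
\[
M:=\frac{nd}{n+1}N_0+(d+1)>\frac{nd}{n+1}N\geq n\kappa N .
\]

Suppose that $L$ has $N$ linearly independent holomorphic sections
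$s_1,\dots,s_N$, and consider the section
\[
S(x_1,\dots,x_N)=\det\big(s_i(x_j)\big)_{1\leq i,j\leq N}
\]
of $L^{\boxtimes N}$. It is not identically zero, because the evaluations at
points of $X$ span the dual of the space generated by the $s_i$. In a local
chart in which $L$ is trivialized,
\[
\big(\partial_{z_1}^{\alpha_1}\cdots\partial_{z_N}^{\alpha_N}S\big)(z,\dots,z)
=\det\big(\partial^{\alpha_j}s_i(z)\big).
\]
If $\sum_j|\alpha_j|<M$, then two of the $\alpha_j$ coincide and this
determinant has two equal columns. So $S$ vanishes to order at least $M$
along the diagonal. Since $M>n\kappa N$, this contradicts Theorem
\ref{thm:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Einstein constant is positive because $X$ is Fano, so we may scale the
metric to have $\Ric\omega=\omega$. The induced metric on $L=-kK_X$ has
curvature $k\omega$. Theorem \ref{thm:sections}, with $\kappa=k$ and
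$d=(n+1)k$, gives
\begin{equation}\label{eq:level k}
\dim H^0(X,-kK_X)\leq\binom{n+(n+1)k}{n}
=\frac{(n+1)^n}{n!}k^n+O(k^{n-1}).
\end{equation}
As $-K_X$ is ample, the asymptotic Riemann-Roch formula
\cite[Section 1.2]{la} says that the left hand side equals
$c_1(X)^nk^n/n!+O(k^{n-1})$. Let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diagonal}}

Suppose that $M>n\kappa N$ and choose a real number $m$ with
$n\kappa N<m<M$. On $X^N$ set
\[
\rho(x_1,\dots,x_N)=\sum_{j=1}^N\dist(x_1,x_j)^2,
\qquad Q=\frac{\|S\|^2}{\rho^m}.
\]
The function $\rho$ vanishes exactly on the diagonal. In a chart around any
diagonal point, Taylor's formula centered at $(x_1,\dots,x_1)$ gives
$\|S\|^2\leq C\rho^M$. Thus $Q$ extends continuously by zero across the
diagonal, and it attains a positive maximum at a point $x=(x_1,\dots,x_N)$
with $\rho(x)>0$. The function $u=\log\|S\|^2$ is smooth near $x$.

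Choose minimizing geodesics $\gamma_j:[0,1]\to X$ from $x_1$ to $x_j$, with
$\gamma_1$ constant. For a unit vector $w\in T_{x_1}X$, let $w_j(t)$ be its
parallel transport along $\gamma_j$ and put
\[
\Gamma_j(\epsilon,t)=\exp_{\gamma_j(t)}\big(\epsilon w_j(t)\big),\qquad
E_w(\epsilon)=\sum_{j=1}^N\int_0^1|\partial_t\Gamma_j|^2\,dt .
\]
The endpoints $x_j(\epsilon)=\Gamma_j(\epsilon,1)$ trace out a geodesic
$x(\epsilon)$ in the product $X^N$, with initial velocity
$W=(w_1(1),\dots,w_N(1))$. The path $\Gamma_j(\epsilon,\cdot)$ joins
$x_1(\epsilon)$ to $x_j(\epsilon)$, so by the Cauchy-Schwarz inequality
\[
\rho(x(\epsilon))\leq E_w(\epsilon),
\qquad\text{with equality at }\epsilon=0 .
\]
It follows that the smooth function $u(x(\epsilon))-m\log E_w(\epsilon)$ is
at most $\log Q(x(\epsilon))$, and equals $\log Q(x)$ at $\epsilon=0$. It
therefore has a local maximum at $\epsilon=0$. Since
$(\log E_w)''\leq E_w''/E_w$, the second derivative test gives
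\begin{equation}\label{eq:test}
\Hess u(W,W)\leq m\,\frac{E_w''(0)}{\rho(x)} .
\end{equation}

We sum \eqref{eq:test} over the vectors $w$ of an orthonormal basis
$e_1,Je_1,\dots,e_n,Je_n$ of $T_{x_1}X$. Parallel transport preserves
orthonormality, so Lemma \ref{lem:synge} and \eqref{eq:hyp} give
\[
\sum_wE_w''(0)=-2\sum_{j=1}^N\int_0^1\Ric(\dot\gamma_j,\dot\gamma_j)\,dt
\leq-2\rho(x).
\]
Parallel transport also commutes with $J$, so replacing $w$ by $Jw$ replaces
$W$ by $JW$. Near $x$ the form $-i\partial\bar\partial u$ is the sum of the
pull-backs of $\Theta$ from the $N$ factors. By \eqref{eq:levi} and
\eqref{eq:hyp}, each of the $n$ pairs $w,Jw$ thus contributes
\[
\Hess u(W,W)+\Hess u(JW,JW)
=-2\sum_{j=1}^N\Theta\big(w_j(1),Jw_j(1)\big)\geq-2\kappa N .
\]
The sum of the inequalities \eqref{eq:test} therefore yields
$-2n\kappa N\leq-2m$, contrary to the choice of $m$. This proves Theorem
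\ref{thm:diagonal}, and with it Theorems \ref{thm:sections} and
\ref{thm:main}.\qed

\begin{rem}
The argument also gives information at a finite distance from the diagonal.
It shows that, for any holomorphic section $S$ of $L^{\boxtimes N}$ and any
$m>n\kappa N$, the function $\|S\|^2/\rho^m$ has no positive local maximum
in $\{\rho>0\}$. Maximizing over $\{\rho\geq\tau\}$ and letting $m$ decrease
to $n\kappa N$, we get
\[
\|S(x)\|^2\leq\Big(\frac{\rho(x)}{\tau}\Big)^{n\kappa N}
\max_{\{\rho=\tau\}}\|S\|^2
\qquad\text{whenever }0<\tau\leq\rho(x).
\]
\end{rem}

\subsection{Fano manifolds without a K\"ahler-Einstein metric}

For a Fano manifold $X$, let $R(X)$ be the supremum of the numbers $r>0$
such that some K\"ahler form $\omega\in2\pi c_1(X)$ satisfies
$\Ric\omega\geq r\omega$; see \cite{sz}. The following bound appears in
\cite{b-b} for manifolds with a $\C^*$-action having finitely many fixed
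points. In general it is contained in \cite{zh}.

\begin{thm}
Every $n$-dimensional Fano manifold satisfies
\[
c_1(X)^n\leq\Big(\frac{n+1}{R(X)}\Big)^n .
\]
\end{thm}

\begin{proof}
Take $r$ and $\omega$ as above. By the $\partial\bar\partial$-lemma, $-K_X$
has a Hermitian metric with curvature $\omega$. The K\"ahler form
$\omega'=r\omega$ satisfies $\Ric\omega'=\Ric\omega\geq\omega'$, and $-kK_X$
has curvature $(k/r)\omega'$. Apply Theorem \ref{thm:sections} to $\omega'$
with $d=\lceil(n+1)k/r\rceil$. Letting $k\to\infty$ as before gives
$c_1(X)^n\leq((n+1)/r)^n$. Now take the supremum over $r$.
\end{proof}

\section{The case of equality}\label{sec:equality}

Fujita \cite{fu} also showed that only projective space attains the bound in
Theorem \ref{thm:main}. His proof, like that in \cite{l-z}, goes through
Seshadri constants and characterizations of $\PP^n$ by rational curves. For
K\"ahler-Einstein manifolds one can instead compare lower order terms in
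\eqref{eq:level k}; Riemann-Roch coefficients are compared in a similar way
in \cite{d-s}. We use two classical facts.
\begin{itemize}
\item A compact K\"ahler-Einstein manifold $(X,\omega)$ of dimension
$n\geq2$ satisfies
\[
\big(2(n+1)c_2(X)-nc_1(X)^2\big)\cdot[\omega]^{n-2}\geq0,
\]
with equality only if $\omega$ has constant holomorphic sectional curvature
\cite{c-o}.
\item A compact connected K\"ahler manifold of constant positive holomorphic
sectional curvature is biholomorphic to $\PP^n$ \cite[Chapter IX]{k-n}.
\end{itemize}

\begin{thm}
A K\"ahler-Einstein Fano manifold with $c_1(X)^n=(n+1)^n$ is biholomorphic
to $\PP^n$.
\end{thm}

\begin{proof}
The only Fano curve is $\PP^1$, so let $n\geq2$. By Kodaira vanishing and
the Hirzebruch-Riemann-Roch formula, $\dim H^0(X,-kK_X)$ equals
\[
\frac{c_1^n}{n!}k^n+\frac{c_1^n}{2(n-1)!}k^{n-1}
+\frac{c_1^n+c_1^{n-2}c_2}{12(n-2)!}k^{n-2}+O(k^{n-3}).
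\]
The binomial coefficient in \eqref{eq:level k} is the same polynomial for
$\PP^n$. By assumption the first two coefficients of the two polynomials
agree. Hence \eqref{eq:level k} for large $k$ forces
\[
c_1(X)^{n-2}c_2(X)\leq c_1(\PP^n)^{n-2}c_2(\PP^n)
=\frac{n}{2(n+1)}\,c_1(X)^n .
\]
Since $[\omega]$ is a positive multiple of $c_1(X)$, equality holds in the
first fact above. So $\omega$ has constant holomorphic sectional curvature,
which is positive because $\Ric\omega>0$, and the second fact applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} B. Andrews, \emph{Moduli of continuity, isoperimetric profiles,
and multi-point estimates in geometric heat equations}, Surveys in
Differential Geometry 19 (2015), 1--47.

\bibitem{be1} R. J. Berman, \emph{K-polystability of $\mathbb{Q}$-Fano
varieties admitting K\"ahler-Einstein metrics}, Invent. Math. 203 (2016),
973--1025.

\bibitem{be2} R. J. Berman, \emph{K\"ahler-Einstein metrics, canonical
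random point processes and birational geometry}, arXiv:1307.3634.

\bibitem{b-b} R. J. Berman and B. Berndtsson, \emph{The volume of
K\"ahler-Einstein Fano varieties and convex bodies}, J. Reine Angew. Math.
723 (2017), 127--152.

\bibitem{c-o} B.-Y. Chen and K. Ogiue, \emph{Some characterizations of
complex space forms in terms of Chern classes}, Quart. J. Math. Oxford 26
(1975), 459--464.

\bibitem{d-s} V. Datar and H. Seshadri, \emph{Volume comparison and rigidity
for positive holomorphic sectional curvature}, arXiv:2608.15850.

\bibitem{fr} T. Frankel, \emph{Manifolds with positive curvature}, Pacific
J. Math. 11 (1961), 165--174.

\bibitem{fu2} K. Fujita, \emph{On Berman-Gibbs stability and K-stability of
$\mathbb{Q}$-Fano varieties}, Compos. Math. 152 (2016), 288--298.

\bibitem{fu} K. Fujita, \emph{Optimal bounds for the volumes of
K\"ahler-Einstein Fano manifolds}, Amer. J. Math. 140 (2018), 391--414.

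\bibitem{k-n} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential
Geometry}, Vol. II, Interscience, 1969.

\bibitem{la} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I},
Springer, 2004.

\bibitem{l-z} K. Lyu and K. Zhang, \emph{Quantized volume comparison for
Fano manifolds, II}, arXiv:2608.17397.

\bibitem{ra} Z. Ran, \emph{On semipositivity of sheaves of differential
operators and the degree of a unipolar $\mathbb{Q}$-Fano variety},
arXiv:math/9811022.

\bibitem{sy} J. L. Synge, \emph{On the connectivity of spaces of positive
curvature}, Quart. J. Math. Oxford 7 (1936), 316--320.

\bibitem{sz} G. Sz\'ekelyhidi, \emph{Greatest lower bounds on the Ricci
curvature of Fano manifolds}, Compos. Math. 147 (2011), 319--331.

\bibitem{zh} K. Zhang, \emph{On the optimal volume upper bound for K\"ahler
manifolds with positive Ricci curvature} (with an appendix by Y. Liu), Int.
Math. Res. Not. (2022), 6135--6156.

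\end{thebibliography}

\end{document}
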